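\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\prf}{\noindent{\bfseries Proof}\ \ }
\newcommand{\qed}{\quad\mbox{$\square$}\medskip}
\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\arraystretch}{1.2}

\begin{document}

\begin{center}
{\Large\bfseries The $W_3$ algebra of central charge $6/5$\\[1mm]
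and its module of lowest weight $2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dong, Lam, Tanabe, Yamada and Yokoyama realized the $W_3$ algebra of central charge $6/5$ as a $\Z_3$ orbifold inside $V_{\sqrt2A_2}$, and showed with a computer that it is rational and has $20$ irreducible modules. A short proof by hand is given. Their singular vector of weight $12$ is replaced by three relations of weight at most $6$ in a module, and the number $20$ is obtained from B\'ezout's theorem.
\end{abstract}

\section{Introduction}

The lattice vertex operator algebra $V_L$, $L=\sqrt2A_2$, has a subalgebra
\[
M\cong L(\tfrac12,0)\ot L(\tfrac7{10},0)\oplus L(\tfrac12,\tfrac12)\ot L(\tfrac7{10},\tfrac32)
\]
on which the rotation $\tau$ of order $3$ acts. The main theorem of Dong, Lam, Tanabe, Yamada and Yokoyama \cite{DLTYY} says that the fixed point algebra $M^\tau$ is the simple $W_3$ algebra $\W$ of central charge $6/5$, that its Zhu algebra is $\C^{20}$, that its irreducible modules are $20$ explicit submodules of untwisted and twisted $M$-modules, and that it is $C_2$-cofinite and rational. In this paper we give a new proof of all these assertions (Theorems \ref{ope}, \ref{main} and \ref{rational}). We also obtain $\dim\W/C_2(\W)=20$.

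The hard part is to find enough relations in $\W$, since the first one has weight $12$. In \cite{DLTYY} a computer finds it among $76$ monomials, calculates three of its descendants and the images of the four vectors in the Zhu algebra, and decomposes the resulting ideal. Two general theories now offer other routes. One is Arakawa's work on principal $W$-algebras \cite{A1,A2}, which rests on Drinfeld--Sokolov reduction and on the representations of admissible affine vertex algebras. The other is orbifold theory. There $C_2$-cofiniteness is due to Miyamoto \cite{Mi2} and, for arbitrary finite groups, to Riesen \cite{R}, while rationality and the classification require tensor categories or modular invariance \cite{CM,DRX,Mc}. We use none of these results.

Our plan is to work in a module, where relations appear much earlier. Let $P\subset M$ be the $\W$-module generated by a $\tau$-eigenvector $u\notin M^\tau$ of weight $2$. Counting Virasoro primary vectors gives relations in $P$ of weights $3$, $5$ and $6$. The first implies that $P/C_2(P)$ is a quotient of a polynomial ring with variables of degrees $1,2,2,3$. The other two, and their images under a derivation, give equations of degrees $3,4,4,5$ with no nonzero solution. A short formal argument compares $\W$ with $P$, and so
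\[
\dim A(\W)\le\dim\W/C_2(\W)\le\dim P/C_2(P)\le
\frac{3\cdot4\cdot4\cdot5}{1\cdot2\cdot2\cdot3}=20 .
\]
Once $20$ modules have been exhibited, this one estimate yields both $C_2$-cofiniteness and the classification. No singular vector in the vacuum module is computed.

Several ingredients are borrowed. Miyamoto \cite{Mi1} bounded the $C_n$-quotient of the image of an intertwining operator in terms of its two arguments, and the filtration by total weight is used by Huang \cite{H}. Proposition \ref{transfer} is a sharp form of their argument for a vanishing Poisson bracket. Quotients of a vertex algebra relative to its orbifold are also the tool of \cite{Mi2,R,GS}. Arakawa, Lam and Yamada \cite{ALY} let a weight $3$ generator act as a derivation on the $C_2$-algebra of a parafermion algebra, and we do the same on a module. From \cite{DLTYY} we keep the list of modules, the count of primary vectors and the last step to rationality, and we prove whatever we take from there.

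Section 2 collects the known facts about $V_L$ and $M$ that we assume. Section 3 introduces $\W$ and the three relations, and Section 4 exhibits $20$ highest weight vectors. The estimate above and the main theorem are proved in Section 5. Section 6, a supplement, recovers the characters.

\section{The algebra $M$ inside $V_{\sqrt2A_2}$}

We write $Y(a,z)=\sum a_nz^{-n-1}$, and $a(n)=a_{n+\wt a-1}$ for homogeneous $a$. The Jacobi identity will be used in the form
\begin{multline}\label{jacobi}
\sum_{j\ge0}\binom mj z^{m-j}Y(a_{n+j}b,z)\\
=\sum_{j\ge0}\binom nj\Big((-z)^ja_{m+n-j}Y(b,z)-(-z)^{n-j}Y(b,z)a_{m+j}\Big).
\end{multline}
The cases $n=0$ and $m=0$ are the commutator and iterate formulas. On a twisted module, $m$ runs over the coset of $\Z$ that indexes the modes of $a$.

The lattice $L$ is spanned by $\be_i$, $i\in\Z/3\Z$, where $\be_0+\be_1+\be_2=0$, $\la\be_i,\be_i\ra=4$, and $\la\be_i,\be_j\ra=-2$ for $i\ne j$. All inner products are even, so we build $V_L$ and its modules $V_{L+\lambda}$ with the trivial cocycle \cite{FLM}. The isometries $\tau:\be_i\mapsto\be_{i+1}$ and $\sg:\be_i\mapsto\be_{-i}$ then act on $V_L$. Put $\xi=e^{2\pi\sqrt{-1}/3}$ and write $\be_i=\xi^ih_1+\xi^{-i}h_2$. Thus $\tau h_j=\xi^jh_j$, $\la h_j,h_j\ra=0$ and $\la h_1,h_2\ra=2$.

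The vectors $w^i=\frac14\be_i(-1)^2\1-e^{\be_i}-e^{-\be_i}$ satisfy
\[
w^i_1w^i=8w^i,\quad w^i_1w^j=w^i+w^j-w^l,\quad
w^i_3w^i=4\cdot\1,\quad w^i_3w^j=\tfrac12\1
\]
for $\{i,j,l\}=\{0,1,2\}$. With $\widetilde\om$ the Virasoro element of $V_L$, set
\begin{equation}\label{gens}
\begin{gathered}
\om=\tfrac15\sum_iw^i=\tfrac35\widetilde\om-\tfrac15\sum_i(e^{\be_i}+e^{-\be_i}),\\
u=\sum_i\xi^iw^i,\qquad v=\sg u=\sum_i\xi^{-i}w^i.
\end{gathered}
\end{equation}
Then
\begin{equation}\label{griess}
u_1u=4v,\qquad v_1v=4u,\qquad u_1v=v_1u=35\om,\qquad u_3v=\tfrac{21}2\1 .
\end{equation}
The vectors $\om$ and $\om'=\widetilde\om-\om$ are commuting conformal vectors of central charges $6/5$ and $4/5$ \cite{DLMN}. We put $L(n)=\om_{n+1}$ and $d=L(-1)$. Weights are eigenvalues of $L(0)$. For an untwisted or twisted $V_L$-module $U$, let $U[r]$ be the eigenspace of $\om'_1$ with eigenvalue $r$. Set
\[
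M=V_L[0],\quad W_k^0=V_L[\tfrac25],\quad
M_k^c=V_{L+\be_1/2}[0],\quad W_k^c=V_{L+\be_1/2}[\tfrac25].
\]
Let $M(\epsilon)$ and $W(\epsilon)$ be the $\xi^\epsilon$-eigenspaces of $\tau$ in $M$ and $W_k^0$. Thus $M(0)=M^\tau$, $v\in M(1)$ and $u\in M(2)$. We denote by $U\circ g$ the module $U$ with vertex operators $Y(ga,z)$.

We assume the following four facts, which are also inputs to \cite{DLTYY}.

\medskip
(F1) \cite{KLY1,LY} $M$ is a simple vertex operator algebra with Virasoro element $\om$ and with the decomposition shown in Section 1. Its weight $2$ space has the basis $\om,u,v$. The eight $M$-modules $U[0]$, $U[\frac25]$, where $U$ is $V_L$ or $V_{L+\be_i/2}$, are irreducible and inequivalent.

\medskip
(F2) \cite{FLM,DLin} $V_L$ has a positive definite hermitian form for which $w^i(n)$ is adjoint to $w^i(-n)$.

\medskip
(F3) \cite{L,DL} There are $\tau$-twisted $V_L$-modules $T^j$, $j=0,1,2$. Each is the polynomial ring in the $h_l(n)$, where $l=1,2$ and $0>n\in l/3+\Z$. One has $[h_1(m),h_2(n)]=2m\delta_{m+n,0}$, the vector $1$ has $\widetilde\om_1$-eigenvalue $1/9$, the field $Y(\be_i(-1)^2\1,z)$ is ${:}\be_i(z)^2{:}$ plus a multiple of $z^{-2}$, and
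\[
Y(e^{\pm\be_i},z)=-\frac{\xi^{\pm j}}{27}z^{-2}\,
{:}\exp\Big(\mp\sum_{n\in\frac13\Z\setminus\Z}\frac{\be_i(n)}nz^{-n}\Big){:}\,.
\]
By \cite[Proposition 6.8]{KLY2}, $M_T(\tau)=T^0[0]$ and $W_T(\tau)=T^0[\frac25]$ are irreducible $\tau$-twisted $M$-modules. Hence $M_T(\tau^2)=M_T(\tau)\circ\sg$ and $W_T(\tau^2)=W_T(\tau)\circ\sg$ are irreducible $\tau^2$-twisted modules.

\medskip
(F4) \cite{DY,MT} Let $g$ be an automorphism of order $3$ of a simple vertex operator algebra $V$, and let $U$ be an irreducible $g^i$-twisted module. If $U\circ g\not\cong U$, then $U$ is irreducible over $V^g$. Otherwise $g$ acts on $U$, and its three eigenspaces are irreducible $V^g$-modules. For $i=1,2$ the second case holds, and the eigenspaces are obtained by sorting the weights modulo $\Z$.

\medskip
Let $M_T(\tau^i)(\epsilon)$ and $W_T(\tau^i)(\epsilon)$ be the parts with weights in $\frac19+\frac{2\epsilon}3+\Z$ and $\frac2{45}+\frac\epsilon3+\Z$ respectively. By (F1), (F3) and (F4), the $20$ spaces
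\begin{equation}\label{list}
M(\epsilon),\quad W(\epsilon),\quad M_k^c,\quad W_k^c,\quad
M_T(\tau^i)(\epsilon),\quad W_T(\tau^i)(\epsilon),
\end{equation}
where $\epsilon=0,1,2$ and $i=1,2$, are irreducible $M^\tau$-modules.

\section{Subalgebra $\W$ and three relations in $M(2)$}

A vector is primary if it is killed by $L(1)$ and $L(2)$, and hence by every $L(n)$ with $n>0$.

\begin{lem}\label{primary}
Up to weight $5$, the primary vectors of $M^\tau$ are spanned by $\1$ and one vector of weight $3$. The space $M(2)$ has no nonzero primary vector of weight $3$, $5$ or $6$.
\end{lem}

\prf By (F2), $M$ is a direct sum of modules $L(\frac65,h)$. The character of such a module, multiplied by $\prod_{n\ge1}(1-q^n)$, is $q^h$ if $h>0$ and $1-q$ if $h=0$ \cite{KR}. From (F1) and the characters of the minimal models,
\begin{align*}
\ch M&=1+3q^2+4q^3+9q^4+12q^5+22q^6+\cdots,\\
\textstyle\prod_{n\ge1}(1-q^n)\ch M&=(1-q)+2q^2+q^3+2q^4+0q^5+q^6+\cdots.
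\end{align*}
So the spaces of primary vectors of weights $3,4,5,6$ have dimensions $1,2,0,1$. Since $\sg$ exchanges $M(1)$ and $M(2)$, those of weights $3$ and $6$ lie in $M^\tau$, and it remains to find a nonzero primary vector of weight $4$ in $M(2)$.

Project $V_L$ along its monomial basis onto $\C[h_1(-1),h_2(-1)]=\C[h_1,h_2]$. The image of $w^i_{-1}w^j$ is $\frac1{16}\be_i^2\be_j^2+\frac1{12}\delta_{ij}\be_i^4$. Therefore
\[
v_{-1}v\mapsto h_1^3h_2+\tfrac{13}{16}h_2^4,\qquad
5L(-2)u\mapsto\tfrac{17}8h_1^3h_2+\tfrac14h_2^4,\qquad d^2u\mapsto0 .
\]
Thus $v_{-1}v\in M(2)$ is not a Virasoro descendant of $u$, as required. \qed

Set $J=\frac1{18}(u_0v-v_0u)$, and let $\W\subset M^\tau$ be the subalgebra generated by $\om$ and $J$. The vector called $J$ in \cite{DLTYY} is $2\sqrt{-3}$ times ours. We have $\sg J=-J$, and $J$ is primary because $L(1)u_0v=70\om=L(1)v_0u$ and $M$ vanishes in weight $1$. Skew symmetry gives $u_0v=9J+\frac{35}2d\om$. Hence, on untwisted and twisted modules alike,
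\begin{equation}\label{uv}
[u(m),v(n)]=9J(m+n)+\tfrac{35}2(m-n)L(m+n)+\tfrac74(m^3-m)\delta_{m+n,0}.
\end{equation}
In particular $9J(0)u=u_1v_1u-v_1u_1u=70u-16u$, so that
\begin{equation}\label{six}
J(0)u=6u,\qquad J(0)v=-6v .
\end{equation}

\begin{thm}\label{ope}
We have $[L(m),J(n)]=(2m-n)J(m+n)$ and
\begin{equation}\label{JJ}
\begin{gathered}
J_5J=7\cdot\1,\qquad J_4J=0,\qquad J_3J=35\om,\qquad J_2J=\tfrac{35}2d\om,\\
J_1J=20\om_{-1}\om-\tfrac34d^2\om,\qquad
J_0J=d\big(10\om_{-1}\om-\tfrac{11}6d^2\om\big).
\end{gathered}
\end{equation}
The $\W$-module $M$ is completely reducible, and $\W$ is the simple $W_3$ algebra of central charge $6/5$.
\end{thm}

\prf The first formula holds because $J$ is primary of weight $3$. By \eqref{uv} with $(m,n)=(2,1)$, skew symmetry and \eqref{six},
\[
9J_5J=u_3v_2J=-u_3J_2v=63\cdot\1 .
\]
For $n\ge0$ the vector $J_nJ\in M^\tau$ has weight at most $5$ and is fixed by $\sg$. By Lemma \ref{primary} it lies in the Virasoro subalgebra $\Vir(\om)$. There a vector of positive weight is determined by its images under $L(1)$ and $L(2)$. So the identities $L(m)J(n)J=(2m-n)J(m+n)J$, $m=1,2$, give $J_4J,\dots,J_1J$ in turn, and skew symmetry gives $J_0J$. These are the $W_3$ relations \cite{FZ} for $\om$ and $\sqrt{2/35}\,J$.

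By (F2) and \eqref{uv}, $L(n)$ and $J(n)$ are adjoint to $L(-n)$ and $J(-n)$. Hence $M$ is completely reducible. Its submodule $\W$ is generated by a one dimensional weight space, so it is irreducible. \qed

A nonzero vector $t$ in a weak $\W$-module is a \emph{highest weight vector of type $(h,k)$} if $L(0)t=ht$, $J(0)t=kt$, and $L(n)t=J(n)t=0$ for $n>0$. We write $\W t$ for the submodule it generates.

\begin{lem}\label{span}
The module $\W t$ is spanned by the monomials in $L(-n)$, $J(-n)$, $n\ge1$, applied to $t$, with the factors in any prescribed order. If $J(-1)t\in\C dt$, the factor $J(-1)$ is not needed. If $t=\1$, then $L(-1)$ and $J(-2)$ are not needed either.
\end{lem}

\prf Give every $L(n)$ length $2$ and every $J(n)$ length $3$. By Theorem \ref{ope}, permuting the factors of a monomial applied to $t$ changes it by a finite combination of shorter monomials. An unwanted factor can thus be moved next to $t$, where it may be replaced by a scalar or, in the case of $J(-1)$, by a multiple of $L(-1)$. This also shortens the monomial, and we conclude by induction. \qed

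\begin{lem}\label{null}
The following relations hold in $M(2)$:
\begin{gather}
J(-1)u=\tfrac92du,\label{n1}\\
\big(24J(-3)-15dJ(-2)+25d^3-60dL(-2)+120L(-3)\big)u=0,\label{n3}\\
\begin{aligned}
\big(&63J(-4)-17dJ(-3)-15L(-2)J(-2)-\tfrac56d^4+80d^2L(-2)\\
&\qquad-\tfrac{605}2dL(-3)-80L(-2)^2+711L(-4)\big)u=0.
\end{aligned}\label{n4}
\end{gather}
\end{lem}

\prf The weights are $3$, $5$ and $6$, so by Lemma \ref{primary} it suffices to check each relation after applying $L(1)$ and $L(2)$. For \eqref{n1}, both sides give $18u$ and $0$. Table \ref{action} is then filled in from top to bottom with \eqref{six}, \eqref{n1} and the brackets $[L(m),L(n)]$ and $[L(m),J(n)]$. It shows that $L(1)$ and $L(2)$ kill the left side of \eqref{n3}. It also shows that $L(2)$ kills the left side of \eqref{n4}, and that $L(1)$ maps it to $\frac{26}3$ times the left side of \eqref{n3}. \qed

\begin{table}[ht]
\centering\small
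\caption{$L(1)Xu=X'u$ and $L(2)Xu=X''u$}\label{action}
\medskip
$\begin{array}{l|l|l}
X&X'&X''\\ \hline
J(-2)&18d&36\\
d^2&10d&12\\
L(-2)&3d&\frac{43}5\\ \hline
J(-3)&5J(-2)&\frac{63}2d\\
dJ(-2)&8J(-2)+18d^2&90d\\
d^3&18d^2&42d\\
dL(-2)&8L(-2)+3d^2&\frac{88}5d\\
L(-3)&4L(-2)&5d\\ \hline
J(-4)&6J(-3)&8J(-2)\\
dJ(-3)&10J(-3)+5dJ(-2)&15J(-2)+\frac{63}2d^2\\
L(-2)J(-2)&3dJ(-2)+18dL(-2)-18L(-3)&\frac{83}5J(-2)+36L(-2)\\
d^4&28d^3&96d^2\\
d^2L(-2)&18dL(-2)+3d^3&24L(-2)+\frac{133}5d^2\\
dL(-3)&10L(-3)+4dL(-2)&12L(-2)+5d^2\\
L(-2)^2&6dL(-2)-3L(-3)&\frac{126}5L(-2)\\
L(-4)&5L(-3)&6L(-2)
\end{array}$
\end{table}

\section{$20$ highest weight vectors for $\W$}

We find a highest weight vector in each of the spaces \eqref{list}.

\subsection{Vectors in untwisted $M$-modules}

On these modules $9J(0)=[u(0),v(0)]$, and $L(0)$ is computed from \eqref{gens}. The vectors $\1$, $v$, $u$ have types $(0,0)$, $(2,-6)$, $(2,6)$.

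The operators $(e^{\pm\be_i})_1$ kill $h_j=h_j(-1)\1$. Hence $L(0)h_j=\frac35h_j$, and $h_1,h_2$ span the top level of $W_k^0$. Also $u(0)h_2=3h_1$, $v(0)h_1=3h_2$ and $u(0)h_1=v(0)h_2=0$. So $h_1\in W(1)$ has type $(\frac35,1)$ and $h_2\in W(2)$ has type $(\frac35,-1)$.

The vector $t=\sum_i(e^{\be_i}-e^{-\be_i})$ satisfies $L(0)t=\frac65t+\frac25t$, so it lies in the top level of $W(0)$. The $\tau$-fixed vectors of $V_L$ with $\widetilde\om_1$-eigenvalue $2$ are spanned by $\om,\om',t$, and so are fixed by $\sg$. Since $\sg J=-J$, we get $J(0)t=0$.

The top levels of $M_k^c$ and $W_k^c$ are spanned by $e^{\be_1/2}\mp e^{-\be_1/2}$, of weights $\frac3{10}\pm\frac15$. They are one dimensional, so the commutator $9J(0)$ vanishes on them.

\subsection{Vectors in twisted $M$-modules}

The next lemma is the usual deduction of a fusion rule from a null vector (cf.\ \cite{FrZ}). It confines the lattice calculation to the two lowest vectors of $T^0$.

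\begin{lem}\label{step}
Let $t$ be a highest weight vector of type $(h,k)$ in a twisted $M$-module that has no weight in $h+e-\Z_{>0}$, where $e\in\frac13\Z$. Let $t'$ be $u(-e)t$ or $v(-e)t$. If $t'\ne0$, it has type $(h+e,k')$, where
\begin{equation}\label{kk}
(12+15e)k+(12-15e)k'=\pm e(60h+30e-25e^2-14),
\end{equation}
with the upper sign for $u$ and the lower sign for $v$.
\end{lem}

\prf By $\sg$ we need only treat $u$. For homogeneous $b\in M(2)$ put $[b]=b(-e)t$, and extend this linearly. Take $a=\om$ or $J$, $m=\wt a-1$ and $n\le0$ in \eqref{jacobi}, apply it to $t$, and keep the component of weight $h+e$. By the hypotheses, only the terms containing $a(0)$ survive on the right. With $\kappa=J(0)-k$ we obtain $[db]=(e-\wt b)[b]$ and
\begin{align*}
[(L(-2)+d)u]&=ht',& [(J(-2)+2J(-1)+J(0))u]&=\kappa t',\\
[(L(-3)+L(-2))u]&=-ht',& [(J(-3)+2J(-2)+J(-1))u]&=kt'.
\end{align*}
By \eqref{six} and \eqref{n1}, these give
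\begin{align*}
[L(-2)u]&=(h-e+2)t',& [J(-2)u]&=(\kappa-9e+12)t',\\
[L(-3)u]&=(e-2-2h)t',& [J(-3)u]&=(k-2\kappa+\tfrac{27}2e-15)t'.
\end{align*}
Now \eqref{n3} reads $\big(24k+(12-15e)\kappa\big)t'=e(60h+30e-25e^2-14)t'$, and $12-15e\ne0$. The positive modes kill $t'$ by the hypothesis on weights. \qed

On $T^0$ we have, by (F3),
\[
Y(e^{\be_i}+e^{-\be_i},z)=-\frac{z^{-2}}{27}
\Big(2+\sum_{m,n}\frac{{:}\be_i(m)\be_i(n){:}}{mn}z^{-m-n}+\cdots\Big).
\]
The omitted terms have at least four factors and do not contribute below. Let $t_0=1$ and $t_1=h_2(-\frac13)$. They span the two lowest eigenspaces of $\widetilde\om_1$. From \eqref{gens},
\begin{gather*}
L(0)t_0=(\tfrac1{15}+\tfrac2{45})t_0=\tfrac19t_0,\qquad
L(0)t_1=(\tfrac4{15}-\tfrac29)t_1=\tfrac2{45}t_1,\\
v(\tfrac13)u(-\tfrac13)t_1
=\tfrac12h_2(-\tfrac13)h_2(\tfrac23)\cdot\tfrac12h_1(-\tfrac23)h_1(\tfrac13)\,t_1=\tfrac29t_1 .
\end{gather*}
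Thus $t_0$ and $t_1$ span the top levels of $M_T(\tau)$ and $W_T(\tau)$, and $M_T(\tau)$ vanishes in weight $\frac49$. In particular $u(-\frac13)t_0=0$. By \eqref{uv},
\[
9J(0)=[u(-\tfrac13),v(\tfrac13)]+\tfrac{35}3L(0)-\tfrac{14}{27},
\]
so $t_0$ has type $(\frac19,\frac7{81})$ and $t_1$ has type $(\frac2{45},-\frac2{81})$. By \eqref{uv} again,
\[
u(\tfrac23)v(-\tfrac23)t_0=\tfrac{49}{18}t_0,\qquad
v(\tfrac43)u(-\tfrac43)t_0=\tfrac{56}9t_0,\qquad
u(\tfrac23)v(-\tfrac23)t_1=\tfrac16t_1 .
\]
Hence the four other vectors in the right half of Table \ref{types} are nonzero, and Lemma \ref{step} gives their types. Passing from $\tau$ to $\tau^2$ changes the sign of $J$. We have proved the following.

\begin{prop}\label{twenty}
The spaces \eqref{list} contain highest weight vectors of the $20$ distinct types listed in Table \ref{types}.
\end{prop}

\begin{table}[ht]
\centering\small
\caption{The $20$ types (upper signs for $i=1$, lower signs for $i=2$)}\label{types}
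\medskip
$\begin{array}{l|c|r||l|l|c|r}
\text{module}&h&k&\text{module}&\text{vector in }T^0&h&k\\ \hline
M(0)&0&0&M_T(\tau^i)(0)&t_0&1/9&\pm7/81\\
M(1)&2&-6&M_T(\tau^i)(1)&v(-\frac23)t_0&7/9&\mp119/81\\
M(2)&2&6&M_T(\tau^i)(2)&u(-\frac43)t_0&13/9&\pm187/81\\
W(0)&8/5&0&W_T(\tau^i)(0)&t_1&2/45&\mp2/81\\
W(1)&3/5&1&W_T(\tau^i)(1)&u(-\frac13)t_1&17/45&\mp11/81\\
W(2)&3/5&-1&W_T(\tau^i)(2)&v(-\frac23)t_1&32/45&\pm88/81\\
M_k^c&1/2&0&&&&\\
W_k^c&1/10&0&&&&
\end{array}$
\end{table}

\section{Irreducible modules and rationality of $M^\tau$}

For a $\W$-module $N$, let $C_2(N)$ be the sum of the spaces $a_{-n}N$ with $a\in\W$ and $n\ge2$, and put $\ov N=N/C_2(N)$. The space $R=\ov\W$ is a commutative Poisson algebra with product $a_{-1}b$ and bracket $a_0b$ \cite{Z}. By Lemma \ref{span} it is generated by $\om$ and $J$. Since $\om_0=d$, $J_0J\in d\W$ and $d\W\subset C_2(\W)$, the bracket vanishes:
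\begin{equation}\label{bracket}
a_0b\in C_2(\W)\qquad\text{for all }a,b\in\W .
\end{equation}
Set $P=\W u$ and $Q=\W v$.

\subsection{The quotient $P/C_2(P)$}

If $a\in C_2(\W)$, the iterate formula shows that $a_0$ and $a_{-1}$ map $N$ into $C_2(N)$. This fact, \eqref{bracket} and the commutator formula have two consequences. First, $a_{-1}$, $a_0$ and $a_1$ preserve $C_2(N)$ for every $a\in\W$; for instance, $[a_1,b_{-2}]=(a_0b)_{-1}+(a_1b)_{-2}$. Second, all operators of the form $a_{-1}$ or $a_0$ commute on $\ov N$.

Thus $\ov N$ is a module over the polynomial ring $S=\C[d,x,s,y]$, where
\[
d=L(-1),\qquad x=L(-2),\qquad s=J(-2),\qquad y=J(-3)
\]
have degrees $1,2,2,3$. By Lemma \ref{span}, \eqref{n1} and the symmetry $\sg$,
\begin{equation}\label{cyclic}
\ov P=Su,\qquad \ov Q=Sv .
\end{equation}
The operator $J_1=J(-1)$ also acts on $\ov N$. We have $[J_1,f]=Df$ for $f\in S$, where $D$ is the derivation of $S$ with
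\[
Dd=s,\qquad Dx=3y,\qquad Ds=20dx,\qquad Dy=20x^2 .
\]
Indeed, the first two formulas are cases of $[L(m),J(n)]$. The last two follow from \eqref{JJ}, since $[J_1,J_0]=-(J_0J)_1$ and $[J_1,J_{-1}]=(J_0J)_0+(J_1J)_{-1}$, while $(\om_{-1}\om)_0=2dx$ and $(\om_{-1}\om)_{-1}=x^2$ on $\ov N$.

\begin{prop}\label{bezout}
$\dim\ov P\le20$.
\end{prop}

\prf Write $\ov P=S/I$. If $f\in I$, then $(Df)u=J_1fu-\frac92dfu=0$ in $\ov P$ by \eqref{n1}. So $DI\subset I$. By \eqref{n3} and \eqref{n4}, the ideal $I$ contains
\begin{align*}
f&=24y-15ds+25d^3-60dx,\\
g&=17dy+15xs+\tfrac56d^4-80d^2x+80x^2,
\end{align*}
and therefore also
\begin{align*}
Df&=-\tfrac{15}2\big(df+(s-4x+5d^2)(2s+16x-5d^2)\big),\\
Dg&=(62s+480x-240d^2)y+640dx^2-160dxs+\tfrac{10}3d^3s .
\end{align*}
We claim that these four polynomials vanish simultaneously only at the origin. At a common zero with $d=0$ we have $y=0$, and $s=4x$ or $s=-8x$. Then $g$ is $140x^2$ or $-40x^2$, so $x=s=0$. If $d\ne0$, we may take $d=1$ by homogeneity. The equations $f=Df=0$ leave two cases:
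\[
\begin{array}{c|c|c|c}
s&y&g&Dg\\ \hline
4x-5&5x-\frac{25}6&70(x-1)(2x+1)&35(104x^2-142x+65)\\
\frac52-8x&\frac{25}{48}-\frac52x&-\frac5{16}(128x^2+272x-31)&\frac5{16}(6272x^2-712x-115)
\end{array}
\]
In the first row, $Dg$ does not vanish at $1$ or $-\frac12$. In the second, $g$ is irreducible over $\Q$, its roots being $(-17\pm3\sqrt{39})/16$, and $Dg$ is not a multiple of $g$. This proves the claim.

Hence $f,Df,g,Dg$ form a homogeneous system of parameters of the polynomial ring $S$, and so a regular sequence. Their degrees are $3,4,4,5$. The Hilbert series of $S/(f,Df,g,Dg)$ is therefore
\[
\frac{(1-q^3)(1-q^4)^2(1-q^5)}{(1-q)(1-q^2)^2(1-q^3)}=(1+q^2)^2(1+q+q^2+q^3+q^4),
\]
and its value at $q=1$ is $20$. \qed

\subsection{From $P$ to the Zhu algebra}

\begin{prop}\label{transfer}
$\dim R\le\dim\ov P$.
\end{prop}

\prf By Theorem \ref{ope} there is a $\W$-linear projection $\pi:M\to\W$. For $b\in P$ and $c\in Q$, let $\Phi(b,c)$ be the image of $\pi Y(b,z)c$ in $R((z))$, which is an algebra over the field $\K=\C((z))$. For $a\in\W$ and $n\ge1$, \eqref{jacobi} and \eqref{bracket} give
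\begin{align*}
\Phi(a_{-n}b,c)&=\delta_{n,1}\,\ov a\,\Phi(b,c)-\sum_{j\ge0}\tbinom{-n}j(-z)^{-n-j}\Phi(b,a_jc),\\
\Phi(b,a_{-n}c)&=\delta_{n,1}\,\ov a\,\Phi(b,c)-\sum_{j\ge0}\tbinom{-n}jz^{-n-j}\Phi(a_jb,c),\\
\Phi(b,a_0c)&=-\Phi(a_0b,c).
\end{align*}
Let $E_m$ be the $\K$-span of the $\Phi(b,c)$ with $\wt b+\wt c\le m$, and let $E=\bigcup_mE_m$. Then $\Phi$ induces a surjection
\[
\K\ot P\ot Q\longrightarrow\bigoplus_mE_m/E_{m-1}.
\]
The terms in the two sums have smaller total weight than the left sides. So this surjection kills $C_2(P)\ot Q$ and $P\ot C_2(Q)$, and it identifies $b\ot a_{-1}c$ with $a_{-1}b\ot c$ and $b\ot a_0c$ with $-a_0b\ot c$. Since $\ov Q=Sv$, its target is spanned by the image of $\ov P\ot v$. Thus $\dim_\K E\le\dim\ov P$.

The first identity with $n=1$ shows that $RE\subset E$. Moreover, $E$ contains $\Phi(u,v)=\frac{21}2z^{-4}+\cdots$, which is a unit of $R((z))$. Multiplication by this unit embeds $\K\ot R$ in $E$. Hence $\dim R\le\dim_\K E$. \qed

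The Zhu algebra $A(\W)$ is the quotient of $\W$ by the span of the vectors $\sum_j\binom{\wt a}ja_{j-2}b$. The term of highest weight in such a vector is $a_{-2}b$, so $\dim A(\W)\le\dim R$. In any weak module, the vectors killed by all $a(n)$ with $n>0$ form an $A(\W)$-module on which $[a]$ acts as $a(0)$. Taking top levels is a bijection between the classes of irreducible admissible $\W$-modules and of irreducible $A(\W)$-modules \cite{Z,DLM}.

\begin{thm}\label{main}
$(1)$ $M^\tau=\W$.

$(2)$ $\W$ is $C_2$-cofinite and $\dim\W/C_2(\W)=20$. Moreover,
\[
A(\W)\cong\bigoplus_{(h,k)}\C[x,y]/\la x-h,\,y-k\ra,\qquad [\om]\mapsto x,\quad [J]\mapsto y,
\]
where $(h,k)$ runs over the $20$ types in Table \ref{types}.

$(3)$ The $20$ modules \eqref{list} are pairwise inequivalent, and every irreducible $M^\tau$-module is equivalent to one of them.
\end{thm}

\prf By Lemma \ref{span}, a highest weight vector $t$ spans the top level of $\W t$. So Proposition \ref{twenty} provides $20$ distinct homomorphisms $A(\W)\to\C$. With Propositions \ref{bezout} and \ref{transfer} we get
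\[
20\le\dim A(\W)\le\dim R\le\dim\ov P\le20,
\]
which proves (2). In particular, every irreducible $\W$-module has lowest weight at most $2$. The $\W$-module $M^\tau$ is completely reducible, and up to weight $2$ it is spanned by $\1$ and $\om$, which lie in $\W$. This proves (1). The modules \eqref{list} are irreducible over $M^\tau=\W$, and their top levels are the $20$ irreducible $A(\W)$-modules. This proves (3). \qed

\subsection{Complete reducibility}

This step follows the plan of \cite[Section 5.5]{DLTYY}.

\begin{lem}\label{irr}
A highest weight vector $t$ generates an irreducible $\W$-module.
\end{lem}

\prf Let $t$ have type $(h,k)$. A nonzero proper submodule of $\W t$ has in its top level a highest weight vector of weight in $h+\Z_{>0}$. Both types occur in Table \ref{types}. So either $h=0$ and the submodule has lowest weight $2$, or $(h,k)=(\frac35,\pm1)$ and the second type is $(\frac85,0)$.

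In the first case, the irreducible quotient $\W$ of $\W t$ and the maximal proper submodule both vanish in weight $1$. Hence $dt=0$. Then $a\mapsto a_{-1}t$ is a module map from $\W$ onto $\W t$ \cite{Li}, and $\W t$ is irreducible.

In the second case, the weight $\frac85$ space is spanned by $dt$ and $J(-1)t$. By Theorem \ref{ope}, $[J(0),d]=2J(-1)$ and
\[
[J(0),J(-1)]t=\big(10(\om_{-1}\om)_2-\tfrac{19}2d\big)t=(20h+\tfrac12)dt=\tfrac{25}2dt .
\]
So $(J(0)-k)^2=25$ on this space. As $k^2=1$, it contains no vector of type $(\frac85,0)$. \qed

\begin{thm}\label{rational}
$M^\tau=\W$ is rational.
\end{thm}

\prf We first split an exact sequence $0\to N'\to Z\to N\to0$ with $N',N$ in the list \eqref{list}. The module $Z$ is a direct sum of finite dimensional generalized eigenspaces of $L(0)$. After passing to contragredient modules \cite{FHL} if necessary, we may assume that the lowest weight $h$ of $N$ is at most that of $N'$. The generalized eigenspace for $h$ is then a module over the semisimple algebra $A(\W)$. So the highest weight vector of $N$ lifts to one in $Z$, and the lift generates a complement of $N'$ by Lemma \ref{irr}.

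Now let $Z=\bigoplus_{n\ge0}Z(n)$ be admissible, and let $X$ be the submodule generated by its highest weight vectors. These generators may be taken homogeneous, and $X$ is completely reducible by Lemma \ref{irr}. Suppose $X\ne Z$. The lowest nonzero component of $Z/X$ is an $A(\W)$-module, so it contains a highest weight vector $t+X$, say of type $(h,k)$. Only finitely many of the vectors
\[
(L(0)-h)t,\qquad (J(0)-k)t,\qquad L(n)t,\qquad J(n)t\qquad(n>0)
\]
are nonzero, so they all lie in a finite sum $X_0$ of irreducible submodules of $X$. By Lemma \ref{irr}, $(\W t+X_0)/X_0$ is irreducible. By the first paragraph, $X_0$ has a complement in $\W t+X_0$. That complement is generated by a highest weight vector, so $t\in X$, a contradiction. \qed

\section{Characters of the $20$ modules}

Let $q=e^{2\pi\sqrt{-1}z}$, let $\eta$ be the Dedekind function, and put $\chi_h=q^{-1/30}\ch L(\frac45,h)$. We use the decompositions \cite{KLY1,KMY}, \cite[Proposition 6.8]{KLY2}
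\[
V_{L+j\lambda}=M\ot M_t^j\oplus W_k^0\ot W_t^j,\qquad
T^j=M_T^j\ot M_t^j\oplus W_T^j\ot W_t^j
\]
for $j=0,1$, where $\lambda=(\be_2-\be_1)/3$. Here $M_T^j$ and $W_T^j$ are irreducible $\tau$-twisted $M$-modules, equal to $M_T(\tau)$ and $W_T(\tau)$ for $j=0$. The factors $M_t^j$ and $W_t^j$ are irreducible modules for the commutant $M_t^0=L(\frac45,0)\oplus L(\frac45,3)$ of $M$, and
\[
X(z):=q^{-1/30}\begin{pmatrix}\ch M_t^0&\ch W_t^0\\ \ch M_t^1&\ch W_t^1\end{pmatrix}
=\begin{pmatrix}\chi_0+\chi_3&\chi_{2/5}+\chi_{7/5}\\ \chi_{2/3}&\chi_{1/15}\end{pmatrix}.
\]

\begin{prop}
We have
\begin{align*}
q^{-1/20}\begin{pmatrix}\ch M_T(\tau^i)\\ \ch W_T(\tau^i)\end{pmatrix}
&=\frac{\eta(z)}{\eta(z/3)}
\begin{pmatrix}\chi_{1/15}-\chi_{2/5}-\chi_{7/5}\\ \chi_0+\chi_3-\chi_{2/3}\end{pmatrix},\\
q^{-1/20}\begin{pmatrix}\tr_M\tau q^{L(0)}\\ \tr_{W_k^0}\tau q^{L(0)}\end{pmatrix}
&=\frac{\eta(z)}{\eta(3z)}\begin{pmatrix}\chi_{1/15}\\ -\chi_{2/3}\end{pmatrix}.
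\end{align*}
\end{prop}

\prf The first formula is obtained as in \cite[Proposition 6.1]{DLTYY}. With $s_j=\sin(j\pi/5)$, the transformation law of the Virasoro characters \cite[Exercise 13.27]{K} reads
\[
X(-1/z)=\frac2{\sqrt{15}}\begin{pmatrix}1&2\\1&-1\end{pmatrix}X(z)
\begin{pmatrix}s_1&s_2\\s_2&-s_1\end{pmatrix}.
\]
So $\det X\in1+q\C[[q]]$ is invariant under $SL_2(\Z)$, and $\det X=1$. By (F4), Theorem \ref{main} and the symmetry $\sg$, the character of an irreducible $\tau$-twisted $M$-module depends only on its weights modulo $\frac13\Z$. Hence $\ch M_T^j$ and $\ch W_T^j$ do not depend on $j$. As $q^{-1/12}\ch T^j=\eta(z)/\eta(z/3)$, inverting $X$ gives the first formula.

The automorphism $\tau$ multiplies the primary vector of weight $3$ in $M_t^0$ by a cube root of unity and preserves the invariant bilinear form. So it is trivial on $M_t^0$, and acts as $\tau\ot1$ on both summands of $V_L$. Its trace on $V_L$, normalized by $q^{-1/12}$, is $\eta(z)/\eta(3z)$. By Schur's lemma it acts on the summands of $V_{L+\lambda}$ as $a\tau\ot1$ and $b\tau\ot1$ with nonzero scalars $a,b$. Its trace there is $0$, since it fixes no point of $L+\lambda$, and the lowest term gives $a+(\xi+\xi^2)b=0$. Thus $a=b$, and inverting $X$ gives the second formula. \qed

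This determines all $20$ characters. In the twisted case one sorts the exponents of $q$ modulo $\Z$. For $U=M$ or $W_k^0$, the fixed space of $\tau$ has character $\frac13(\ch U+2\tr_U\tau q^{L(0)})$, and each of the other two eigenspaces has character $\frac13(\ch U-\tr_U\tau q^{L(0)})$. Finally, with $[a,b]=\ch L(\frac12,a)\ch L(\frac7{10},b)$, the decompositions in \cite{KLY1,LY} give
\begin{align*}
\ch M&=[0,0]+[\tfrac12,\tfrac32],& \ch M_k^c&=[\tfrac1{16},\tfrac7{16}],\\
\ch W_k^0&=[0,\tfrac35]+[\tfrac12,\tfrac1{10}],& \ch W_k^c&=[\tfrac1{16},\tfrac3{80}],
\end{align*}
where $M_k^c$ and $W_k^c$ have been replaced by their conjugates under $\tau$.

\end{document}
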